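# A linear bound for the prime factors of $(ab+1)(ac+1)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a set of $s$ primes. We prove that if $a>b>c>0$ and $(ab+1)(ac+1)$ is composed of primes from $S$, then $\log a$ lies in one of at most $Cs$ intervals $[x,2x)$, where $C$ is absolute and effectively computable. The order $s$ is best possible. We prove a corresponding result for $\gcd(u-1,v-1)$ in number fields, with a constant independent of the field.

Write $P(n)$ for the greatest prime factor of $n$, and $\omega(n)$ for the number of its distinct prime factors. Győry, Sárközy and Stewart [GSS] conjectured that $P((ab+1)(ac+1)(bc+1))\to\infty$ for $a>b>c>0$ and $a\to\infty$. After partial results in [GS], [ST] and [B], this was proved by Corvaja and Zannier [CZ1], already for the product $(ab+1)(ac+1)$, and independently by Hernández and Luca [HL]. The underlying estimate for $\gcd(u-1,v-1)$ goes back to [BCZ]. It was extended to number fields in [CZ2], to almost $S$-units in [Lu] and [X], and to more variables in [Le].

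The closest earlier result is the quantitative version of Bugeaud and Luca [BL]. They bound by $\exp(O(s))$ the number of triples for which the product is composed of $s$ given primes. Thus $k$ triples involve $\gg\log k$ primes.

Here we replace $\log k$ by $k$ for triples of different sizes. The *scale* of $a\ge2$ is the integer $j$ with $2^{2^j}\le a<2^{2^{j+1}}$.

**Theorem 1.** *There are effectively computable absolute constants $C,\delta>0$ with the following property. Let $S$ be a set of $s\ge1$ primes. Consider the triples of integers $a>b>c>0$ such that the largest divisor of $(ab+1)(ac+1)$ free of primes from $S$ is at most $a^\delta$. Then the scale of $a$ takes at most $Cs$ values. In particular, any $k$ triples $a_i>b_i>c_i>0$ with $a_{i+1}\ge a_i^2$ satisfy*
$$\omega\Big(\prod_{i=1}^k(a_ib_i+1)(a_ic_i+1)\Big)\ge k/C .$$

This contains the theorem of [CZ1], and it is optimal apart from the constants (see Remark 1). It also gives a rate of growth on most scales.

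**Corollary.** *Let $\theta>0$. As $n\to\infty$, all but at most $(C\theta+o(1))n$ of the scales $j\le n$ have the property that every triple $a>b>c>0$ with $a\ge16$ of scale $j$ satisfies*
$$P((ab+1)(ac+1))>\theta\,\log\log a\,\log\log\log a .$$

An exponential bound for the number of scales would give only the third and fourth iterated logarithms here.

We deduce Theorem 1 from a statement about number fields. Let $\|\cdot\|_w$ be the absolute values normalized for the absolute Weil height $h$, and put
$$\log\gcd(u-1,v-1)=-\sum_w\log\min\big(1,\max(\|u-1\|_w,\|v-1\|_w)\big).$$

**Theorem 2.** *For $0<\epsilon\le1$ there are $C(\epsilon),\delta(\epsilon)>0$, effectively computable from $\epsilon$ alone, with the following property. Let $K$ be any number field and $S$ a finite set of places containing the archimedean ones. Consider the multiplicatively independent $u,v\in K^*$ for which $q=\max(h(u),h(v))$ is at least $1$ and*
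$$\log\gcd(u-1,v-1)\ge\epsilon q,\qquad \sum_{w\notin S}\big(|\log\|u\|_w|+|\log\|v\|_w|\big)\le\delta(\epsilon)q .$$
*Then $q$ lies in one of at most $C(\epsilon)|S|$ intervals $[2^j,2^{j+1})$.*

We bound the number of exceptional scales but do not locate them. So we obtain no effective bound for $a$ in terms of $S$, and we do not improve the bound of [BL] for the total number of triples.

Vojta's conjecture with truncated counting functions would bound $a$ by a power of the radical of $(ab+1)(ac+1)$ (compare [Si]). This would give $P((ab+1)(ac+1))\gg\log a$, and also the $S$-unit case of Theorem 1, with unspecified constants. A proof of that conjecture has just been announced in [O]; see [ZZ]. We do not use it. Its statement supplies neither the effectivity of our constants nor their independence of the field.

Our proof follows the plan of Schmidt's proof of the Subspace Theorem [Sc], in the absolute form of Evertse and Ferretti [EF]. Usually the solutions are first sorted into exponentially many classes according to their behaviour at the places of $S$. Evertse [E2, §6] remarked that one auxiliary polynomial can serve several classes, and Stephan [St] has proved an interval result for a set of weights on this basis. To reach a linear bound we need two further tools. One is a Roth lemma in which the ratio of successive degrees does not depend on the number of variables. The other is a construction of the auxiliary polynomial by the local lemma for subspaces of Ambainis, Kempe and Sattath [AKS].

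*Proof of the theorems.* For a place $w$ of $K$ put $n_w=[K_w:\mathbf Q_w]/[K:\mathbf Q]$. Then $\|x\|_w=|x|_w^{n_w}$, where $|\cdot|_w$ extends a standard absolute value of $\mathbf Q$. A nonzero vector has height $h(x)=\sum_w\log\max_j\|x_j\|_w$. The height of a linear form is that of its coefficient vector. The height of a subspace $W$ is that of its Plücker vector, and it equals $h(W^\perp)$. For a polynomial $F$, we write $|F|_1$ for the sum of the absolute values of its coefficients.

We use Siegel's lemma, Hoeffding's inequality, and the following two results.

**Bézout inequalities.** *Let $G_1,\dots,G_r$ be polynomials in $X_1,\dots,X_r$, of degree at most $d_i$ in $X_i$. Let $z$ be an isolated common zero with nonzero coordinates and multiplicity $\mu$. Then $\mu\le r!\,d_1\cdots d_r$. If the coefficients are algebraic integers and every conjugate $G$ of every $G_j$ has $|G|_1\le H$, then*
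$$\mu\,d_i\,h(z_i)\le r!\,d_1\cdots d_r\log H\qquad(1\le i\le r).$$

The first inequality is a case of Bernstein's theorem. The second is the inequality displayed after Theorem 1.1 of Martínez and Sombra [MS], applied to the canonical height of the $i$-th coordinate. The polytope of this height is a unit segment, and its roof functions vanish.

**Absolute Minkowski theorem** (Roy and Thunder [RT]). *Let $W\subset\overline{\mathbf Q}^k$ be a subspace of dimension $n$. Let $\lambda_l$ be the infimum of the $\lambda$ such that $W$ contains $l$ independent vectors of height at most $\lambda$. Then $\lambda_1+\dots+\lambda_n=h(W)+O_k(1)$, with an effective constant.*

We begin with the Roth lemma. Given positive integers $d_1,\dots,d_m$, the derivative $\prod_i\frac1{j_i!}(\partial/\partial X_i)^{j_i}$ has *weight* $\sum j_i/d_i$. The *index* of a polynomial at a point is the least weight of a derivative that does not vanish there.

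**Lemma 1.** *Let $0<\eta<1$ and $d_{i+1}<\eta d_i$ for $i<m$. Let $F\in\mathbf Z[X_1,\dots,X_m]$ be nonzero, of degree at most $d_i$ in $X_i$, and of index greater than $\eta m$ at $\xi\in(\overline{\mathbf Q}^*)^m$. Then for some $i$*
$$d_ih(\xi_i)\le\eta^{-m}\Big(\log|F|_1+\sum_l d_l\Big).$$

The proof is a variant of that of Faltings's product theorem [Fa], [E1]. As in Demailly's self-intersection inequality [D], the successive equations are given different orders of vanishing. This cancels the factorial in the Bézout inequalities.

*Proof.* For $0\le j\le m$, let $Y_j\ni\xi$ be the common zero set in the torus of the derivatives of $F$ of weight at most $\eta j$. Let $r$ be the least $j$ such that $Y_j$ has a component through $\xi$ of codimension at most $j$. Then $1\le r\le m$. Let $Z$ be such a component of $Y_r$.

We choose $G_0,\dots,G_{r-1}$ successively. Here $G_j$ is a linear combination, with roots of unity as coefficients, of the derivatives of $F$ of weight at most $\eta j$. We require that $G_j$ does not vanish identically on any component through $\xi$ of $G_0=\dots=G_{j-1}=0$. This is possible because these components have codimension $j$, so that none lies in $Y_j$, and because tuples of roots of unity are Zariski dense.

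It follows that $Z$ has codimension $r$ and is a component of the scheme $G_0=\dots=G_{r-1}=0$. Let $\mu$ be its multiplicity there. At every point of $Z$, the index of $G_j$ exceeds $\eta(r-j)$.

Call $I\subset\{1,\dots,m\}$ a *cobasis* if the $X_i$ with $i\notin I$ form a transcendence basis of the function field of $Z$. Then $|I|=r$. Put $d_I=\prod_{i\in I}d_i$. Fix the coordinates outside $I$, and suppose that $z\in Z$ is an isolated zero of the resulting system in $r$ unknowns. We claim that
$$\text{the multiplicity of } z \text{ is at least }\ \eta^r\,r!\,d_I.\tag{1}$$
Indeed, put $D=d_1\cdots d_m$. The substitution $X_i=z_i+T_i^{D/d_i}$, for $i\in I$, multiplies the multiplicity by $D^r/d_I$. It turns $G_j$ into a polynomial of order at least $D\eta(r-j)$ at the origin. An intersection multiplicity is at least the product of the orders [Fu, §12.4], and (1) follows.

When the fixed coordinates are generic, the multiplicity is $\mu$. So $\eta^rr!\,d_I\le\mu\le r!\,d_I$ for every cobasis $I$, and hence
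$$d_I/d_{I'}\le\eta^{-r}\quad\text{for any two cobases } I,I'.\tag{2}$$

Suppose that no coordinate is constant on $Z$. Let $\rho[t,t']$ be the transcendence degree of $X_t,\dots,X_{t'}$ on $Z$. Let $I$ be the set of $t$ such that $X_t$ is algebraic over the later coordinates, and $I'$ the set of $t$ such that $X_t$ is algebraic over the earlier ones. Both are cobases, and for $1\le t<m$
$$\tau_t:=|I\cap[1,t]|-|I'\cap[1,t]|=\rho[1,t]+\rho[t+1,m]-\dim Z\ge0 .$$
If $t+1\in I'$, then $\rho[1,t]=\rho[1,t+1]$. Submodularity of the transcendence degree then gives $\tau_t\ge\rho[t+1,t+1]=1$. Since $1\notin I'$, we get $\sum\tau_t\ge r$. Thus $d_I/d_{I'}=\prod_t(d_t/d_{t+1})^{\tau_t}>\eta^{-r}$, contrary to (2).

So $X_i=\xi_i$ on $Z$ for some $i$. Take any cobasis $I$; it contains $i$. By density, we can fix the coordinates outside $I$ at roots of unity so that the resulting system has an isolated zero $z\in Z$. The second Bézout inequality applies with $H=2^{\sum d_l}|F|_1$. Together with (1), it gives $\eta^rd_ih(\xi_i)\le\log H$. ///

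As in [Sc], we pass from points to hyperplanes. From now on $X_i=(X_{i1},\dots,X_{iN})$ is a block of variables. We denote by $\mathcal P$ the space of polynomials over $\mathbf Q$ that are homogeneous of degree $d_i$ in $X_i$ for $1\le i\le m$.

**Lemma 2.** *Let $\eta$ and the $d_i$ be as in Lemma 1, and let $M_i(X_i)$ be linear forms over $\overline{\mathbf Q}$ of positive height. Let $F\in\mathcal P$ be nonzero with integer coefficients, and suppose that $F$ lies in the ideal generated by the products $\prod M_i^{j_i}$ with $\sum j_i/d_i>\eta m$. Then for some $i$*
$$d_ih(M_i)\le N\eta^{-m}\Big(\log|F|_1+\sum_l d_l\Big).$$

*Proof.* After scaling and renumbering, $M_i=X_{i1}-\xi_iX_{i2}+\cdots$ with $h(\xi_i)\ge h(M_i)/N$. For each $X_{ij}$ with $j\ge3$ in turn, divide the polynomial by the highest possible power of $X_{ij}$, and then put $X_{ij}=0$. The ideal is monomial in the coordinates $M_i,X_{i2},\dots,X_{iN}$, so the result lies in the corresponding ideal for the forms $X_{i1}-\xi_iX_{i2}$. Now put $X_{i2}=1$. We obtain a nonzero polynomial, whose coefficients are among those of $F$, of index greater than $\eta m$ at $\xi$. Lemma 1 applies. ///

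Fix an integer $B\ge2$ and let $2\le N\le B$. Call a basis of the linear forms in $N$ variables *admissible* if its matrix and the inverse matrix have integer entries of absolute value at most $B$.

**Lemma 3.** *For $0<\eta<1$ there is an effectively computable integer $k=k(\eta)\ge1$ with the following property. Let $S$ be a set with $s$ elements. For $1\le i\le m$ and $w\in S$, let $L_{iw1},\dots,L_{iwN}$ be an admissible basis, and let $\gamma_{iwj}$ be real numbers. Suppose that $\sum_j\gamma_{iwj}=0$ for all $i,w$, and that $\sum_w\max_j|\gamma_{iwj}|\le1$ for all $i$. Then there is a nonzero $F\in\mathcal P$ with integer coefficients such that*
$$\log|F|_1\le4e^m(\log B)\sum d_i,\qquad \sum_{w\in S}\max_\alpha\sum_{i,j}\frac{\alpha_{ij}\gamma_{iwj}}{d_i}\le2\eta m+4ks .$$
*The maximum is over the monomials $\prod L_{iwj}(X_i)^{\alpha_{ij}}$ occurring in the expansion of $F$ in the bases attached to $w$.*

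*Proof.* Choose $k$ with $e^{-\eta^2k/4}\le\eta^2/32$, and put $k_\ell=k(\ell+1)$. Say that $(i,w)$ has *level* $\ell\ge0$ if $2^{-\ell-1}<\max_j|\gamma_{iwj}|\le2^{-\ell}$. For a given $i$, at most $2^{\ell+1}$ pairs have level $\ell$. For each $w$ and $\ell$, divide the $i$ for which $(i,w)$ has level $\ell$ into *groups* of exactly $k_\ell$ elements and a remainder of fewer than $k_\ell$ elements.

For a group $\Gamma$ attached to $(w,\ell)$, let $V_\Gamma\subset\mathcal P$ be spanned by the monomials in the $L_{iwj}$ with
$$\sum_{i\in\Gamma}\sum_j\alpha_{ij}\gamma_{iwj}/d_i\le\eta\,2^{-\ell}k_\ell .$$
For a uniformly random monomial the inner sums are independent, have mean zero by symmetry, and have absolute value at most $2^{-\ell}$. By Hoeffding's inequality,
$$p_\Gamma:=1-\dim V_\Gamma/\dim\mathcal P\le e^{-\eta^2k_\ell/2}.$$
Put $x_\Gamma=\eta^24^{-\ell}/32$. For every $i$ we have $\sum_{\Gamma\ni i}x_\Gamma\le\eta^2/8$. Since $1-x\ge e^{-2x}$ for $0\le x\le1/2$, the choice of $k$ gives
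$$p_\Gamma\le x_\Gamma e^{-\eta^2k_\ell/4}\le x_\Gamma\prod_{\Gamma'\cap\Gamma\ne\emptyset}(1-x_{\Gamma'}).\tag{3}$$

We now run the argument of [AKS]. For a family $\mathcal T$ of groups, let $V_{\mathcal T}$ be the intersection of the corresponding spaces. We show by induction on $|\mathcal T|$ that
$$\dim(V_{\mathcal T}\cap V_\Gamma)\ge(1-x_\Gamma)\dim V_{\mathcal T}\qquad(\Gamma\notin\mathcal T).$$
Let $\mathcal T'$ consist of the members of $\mathcal T$ disjoint from $\Gamma$. The quotient $V_{\mathcal T}/(V_{\mathcal T}\cap V_\Gamma)$ embeds in $V_{\mathcal T'}/(V_{\mathcal T'}\cap V_\Gamma)$. The latter has dimension $p_\Gamma\dim V_{\mathcal T'}$, because $V_\Gamma$ and $V_{\mathcal T'}$ impose conditions on disjoint tensor factors of $\mathcal P$. By the inductive hypothesis, $\dim V_{\mathcal T}\ge\dim V_{\mathcal T'}\prod_{\Gamma'\in\mathcal T\setminus\mathcal T'}(1-x_{\Gamma'})$. Now (3) gives the assertion.

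Hence the intersection of all the $V_\Gamma$ has dimension at least $\prod(1-x_\Gamma)\dim\mathcal P\ge e^{-m}\dim\mathcal P$. It is defined by linear equations with integer coefficients of absolute value at most $B^{2\sum d_i}$, in at most $B^{\sum d_i}$ unknowns. Siegel's lemma, applied to a maximal independent set of these equations, yields an $F$ in the intersection with the stated bound for $|F|_1$.

In the sum to be estimated, the groups contribute at most $\eta\sum_\Gamma2^{-\ell}k_\ell\le2\eta\sum_{i,w}\max_j|\gamma_{iwj}|\le2\eta m$. The remainders contribute at most $s\sum_\ell2^{-\ell}k_\ell=4ks$. ///

Now let $K$ be a number field and $S$ a finite set of places containing the archimedean ones. A *system* consists of an integer $2\le N\le B$ and, for each $w\in S$, an admissible basis $L_{w1},\dots,L_{wN}$ and real numbers $\beta_{w1},\dots,\beta_{wN}$. Let $E/K$ be a finite extension, $w'$ a place of $E$ above $w$, and $x\in E^N$ a nonzero vector. Put
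$$h_{w'}(x)=\max_j\Big(\log\|L_{wj}(x)\|_{w'}-\frac{n_{w'}}{n_w}\beta_{wj}\Big)\quad\text{if } w\in S,$$
and $h_{w'}(x)=\max_j\log\|x_j\|_{w'}$ otherwise.

Call $q\ge1$ *critical* if there are a system, a field $E$ and a basis $g_1,\dots,g_N$ of $E^N$ with the following properties.

(i) $\sum_{w,j}\beta_{wj}\le-q/B$ and $\sum_w\max_j|\beta_{wj}|\le Bq$.

(ii) There are vectors $g_{lw'}\in g_l+Eg_1+\dots+Eg_{l-1}$, equal to $g_l$ for all but finitely many $w'$, such that $\sum_{w'}h_{w'}(g_{lw'})$ is at most $0$ for $l<N$, and at most $Bq$ for $l=N$.

(iii) The hyperplane spanned by $g_1,\dots,g_{N-1}$ has height at least $q/B$.

The system may vary with $q$.

**Proposition.** *The critical numbers lie in $O_B(|S|)$ intervals $[2^j,2^{j+1})$, with an effective constant.*

*Proof.* We may fix $N$. With $s=|S|$, put
$$\eta=\frac1{40B^3},\quad m=64B^3k(\eta)s,\quad C_1=28\log B,\quad Q=4B^2C_1(e/\eta)^m .$$
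Since $\log Q=O_B(s)$, it suffices to show that there are no critical $q_1,\dots,q_m$ with $q_1>Q$ and $q_{i+1}>2q_i/\eta$.

Suppose that they exist. We mark their data with an index $i$, and take a common field $E$. Put $D=q_m$ and $d_i=\lceil D/q_i\rceil$. Then
$$D\le d_iq_i<2D,\qquad d_{i+1}<\eta d_i,\qquad \sum d_i\le4D/q_1 .$$
Let $\bar\beta_{iw}$ be the mean of the $\beta_{iwj}$ over $j$. By (i), Lemma 3 applies with $\gamma_{iwj}=d_i(\beta_{iwj}-\bar\beta_{iw})/(4BD)$. It gives a polynomial $F$ with
$$\log|F|_1+3(\log B)\sum d_i\le C_1e^mD/q_1,\tag{4}$$
$$\sum_{w\in S}\max_\alpha\sum_{i,j}\alpha_{ij}\beta_{iwj}\le-\frac{mD}{B^2}+4BD(2\eta m+4ks).\tag{5}$$

Substitute $X_i=\sum_lt_{il}g_{il}$ in $F$, and write the result as $\sum_f A_ft^f$. Put $\iota(f)=\sum_if_{iN}/d_i$. Among the $f$ with $A_f\neq0$, choose one that minimizes $\iota(f)$ and, subject to this, minimizes $\sum_{i,l}lf_{il}$.

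Replacing the $g_{il}$ by the $g_{ilw'}$ adds to each $t_{il}$ a combination of the $t_{il'}$ with $l'>l$. By the choice of $f$, this does not change $A_f$. So we may estimate $A_f$ at $w'$ using the $g_{ilw'}$. For $w'$ above $w\in S$ we expand $F$ in the forms $L_{iwj}$ and find
$$\log\|A_f\|_{w'}\le\frac{n_{w'}}{n_w}\max_\alpha\sum_{i,j}\alpha_{ij}\beta_{iwj}+\sum_{i,l}f_{il}\,h_{w'}(g_{ilw'}),$$
with an extra term $n_{w'}(\log|F|_1+3(\log B)\sum d_i)$ if $w'$ is archimedean. At the other places the same bound holds without the first term. The product formula, (ii), (4) and (5) give
$$0\le-\frac m{B^2}+8B\eta m+16Bks+2B\iota(f)+\frac{C_1e^m}{q_1}.$$
If $\iota(f)\le\eta m$, the right side is at most $-m/(4B^2)$. Hence $\iota(f)>\eta m$.

Now $t_{iN}$, as a linear form in $X_i$, defines the hyperplane in (iii). So Lemma 2 applies with $M_i=t_{iN}$. For some $i$ it gives
$$D/B\le d_ih(M_i)\le B\eta^{-m}C_1e^mD/q_1,$$
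which contradicts $q_1>Q$. ///

*Proof of Theorem 2.* All implied constants now depend effectively on $\epsilon$ only. Let $\delta\le1$ be small in terms of $\epsilon$. We may assume that $q$ is large in terms of $\epsilon$. Fix a finite place $w_0\notin S$. By the Proposition, it suffices to show that $q$ is critical for $S\cup\{w_0\}$, with $B=B(\epsilon)$.

*Step 1: a gap between successive minima.* Put $R=\lceil4/\epsilon\rceil$. Let $y_\alpha$ run through the $R^2$ distinct numbers $u^iv^j$ with $0\le i,j<R$. For a nonempty set $I$ of indices, let $\Lambda(I)$ be the height of the vector $(1/y_\alpha)_{\alpha\in I}$. Choose $I$ with $|I|=n+1\ge2$ so that $\mu=\Lambda(I)/n$ is minimal. Comparison with the set of all indices gives
$$\mu\le2(R-1)q/(R^2-1)\le\epsilon q/2 .$$

Let $V=\{f\in\overline{\mathbf Q}^I:\sum f_\alpha=0\}$. Let $h_y(f)$ be the height of $(f_\alpha y_\alpha)_\alpha$, and let $0\le\lambda_1\le\dots\le\lambda_n$ be the successive minima of $h_y$ on $V$, defined as infima as above. The map $f\mapsto(f_\alpha y_\alpha)$ sends $V$ onto a hyperplane of height $\Lambda(I)$. Therefore
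$$\lambda_1+\dots+\lambda_n=n\mu+O(1).\tag{6}$$

The linear form $\varphi(f)=\sum f_\alpha y_\alpha$ does not vanish identically on $V$, since the $y_\alpha$ are distinct. On $V$ it also equals $\sum f_\alpha y_\alpha(1-y_\alpha^{-1})$. Using the second expression where $u$ and $v$ are both close to $1$, and the first elsewhere, we get at every place
$$|\varphi(f)|_w\le C_w\min\big(1,\max(|u-1|_w,|v-1|_w)\big)\max_\alpha|f_\alpha y_\alpha|_w ,$$
where $C_w=1$ at finite places and $C_w=O(1)$ otherwise. By the product formula, $\varphi(f)\ne0$ implies $h_y(f)\ge\epsilon q-O(1)$. Thus $\lambda_n\ge\epsilon q-O(1)$, whereas $\lambda_1\le\epsilon q/2+O(1)$ by (6). So $n\ge2$, and for some $1\le r<n$
$$\lambda_{r+1}-\lambda_r\ge\kappa q,\qquad \kappa=\epsilon/(3R^2).\tag{7}$$

Choose a basis $f_1,\dots,f_n$ of $V$ with $h_y(f_l)\le\lambda_l+\tau$, where $0<\tau\le1$ is smaller than every positive difference $\lambda_{l+1}-\lambda_l$. Whenever $\lambda_l<\lambda_{l+1}$, the span of $f_1,\dots,f_l$ is the span of all $f\in V$ with $h_y(f)<\lambda_{l+1}$. In particular, it is stable under ${\rm Gal}(\overline{\mathbf Q}/K)$.

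*Step 2: the span $U$ of $f_1,\dots,f_r$ has $h(U)\ge\kappa q/2$.* The argument is modelled on [EF, Lemma 15.3]. Suppose that $h(U)<\kappa q/2$. By the absolute Minkowski theorem, $U^\perp\subset\overline{\mathbf Q}^I$ has a basis of vectors $x$ with $h(x)\le\kappa q/2+O(1)$. For such an $x$ and $l\le r$, the coordinatewise product $xf_l$ lies in $V$. If it is nonzero, then $h_y(xf_l)\le h(x)+h_y(f_l)<\lambda_{r+1}$ by (7). So it lies in $U$.

Thus $U^\perp\cdot U\subset U$, and therefore $U^\perp$ is closed under multiplication. It also contains $(1,\dots,1)$. Hence it consists of the vectors that are constant on the blocks $I_1,\dots,I_t$ of a partition of $I$. So $U$ consists of the vectors with sum zero on each block, and $r=\sum(|I_j|-1)$.

The image of $U$ under $f\mapsto(f_\alpha y_\alpha)$ then has height $\sum\Lambda(I_j)$, which is at least $r\mu$ by the minimality of $\mu$. It follows that $\lambda_1+\dots+\lambda_r\ge r\mu-O(1)$, and in particular $\lambda_r\ge\mu-O(1)$. With (7) we obtain $\lambda_1+\dots+\lambda_n\ge n\mu+\kappa q-O(1)$. This contradicts (6).

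*Step 3: an exterior power.* Identify $V\cap\mathbf Z^I$ with $\mathbf Z^n$ by omitting one fixed coordinate. This identifies $\bigwedge^{n-r}V$ with $\overline{\mathbf Q}^N$, where $N=\binom nr\ge2$.

For each place $w$ of $K$, choose $\alpha_w\in I$ with $\|y_{\alpha_w}\|_w$ minimal. The coordinates $f_\alpha$ with $\alpha\ne\alpha_w$ form a basis of the integral linear forms on $V$. For $w\in S$ and a subset $A\subset I\setminus\{\alpha_w\}$ with $n-r$ elements, let $L_{wA}$ be the exterior product of the coordinates in $A$, and put
$$\beta_{wA}=-\sum_{\alpha\in A}\log\|y_\alpha\|_w .$$
If $B$ is large in terms of $\epsilon$, this is a system, and $\sum_w\max_A|\beta_{wA}|=O(q)$.

For $J\subset\{1,\dots,n\}$ with $|J|=n-r$, put $g_J=\bigwedge_{l\in J}f_l$ and $\nu_J=\sum_{l\in J}\lambda_l$. Expanding the minors, and using the hypothesis on the places outside $S$, we get
$$\sum_{w'}h_{w'}(g_J)\le\nu_J+O(1+\delta q).\tag{8}$$
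By the product formula, $\sum_w\sum_{\alpha\ne\alpha_w}\log\|y_\alpha\|_w=\Lambda(I)=n\mu$, where $w$ runs over all places. The places outside $S$ contribute $O(\delta q)$ to this sum. So (6) gives
$$\sum_{w\in S}\sum_A\beta_{wA}+\sum_J\nu_J=O(1+\delta q).\tag{9}$$

Renumber the $g_J$ as $g_1,\dots,g_N$ so that $\nu_1\le\dots\le\nu_N$. All the $\nu_l$ are $O(q)$. The vector $g_N$ corresponds to $J=\{r+1,\dots,n\}$, and
$$\nu_N-\nu_{N-1}=\lambda_{r+1}-\lambda_r\ge\kappa q.\tag{10}$$
The vectors $g_1,\dots,g_{N-1}$ span the kernel of $x\mapsto x\wedge f_1\wedge\dots\wedge f_r$. This hyperplane has height $h(U)+O(1)$, so (iii) follows from Step 2.

*Step 4: weights at $w_0$.* This step is a form of Davenport's lemma. By the end of Step 1, the span of $g_1,\dots,g_l$ is defined over $K$ whenever $\nu_l<\nu_{l+1}$. Take a basis of $K^N$ adapted to this partial flag, and apply Gaussian elimination, always choosing as pivot a coordinate of largest $w_0$-adic absolute value. After renumbering the coordinates, we obtain an adapted basis $p_1,\dots,p_N$ with $w_0$-integral coordinates, in which $p_l$ has its first $l-1$ coordinates equal to $0$ and its $l$-th coordinate equal to $1$. At each place above $w_0$, the maximum norm in this basis equals the maximum norm in the standard basis.

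Extend the system to $S\cup\{w_0\}$ by taking the renumbered coordinates as the forms at $w_0$, with
$$\beta_{w_0j}=\min(\nu_j,\nu_{N-1})+\Delta .$$
Here $\Delta=O(1+\delta q)$ is a positive upper bound for the error term in (8).

For $w'$ not above $w_0$, put $g_{lw'}=g_l$. For $w'$ above $w_0$, let $l'$ be the least index with $\nu_{l'}=\nu_l$, and obtain $g_{lw'}$ from $g_l$ by deleting its components along $p_1,\dots,p_{l'-1}$. These vectors span the same space as $g_1,\dots,g_{l'-1}$, so $g_{lw'}$ has the form required in (ii). Its maximum norm at $w'$ is at most that of $g_l$, and its first $l'-1$ coordinates vanish. For the remaining coordinates $j\ge l'$ we have $\beta_{w_0j}\ge\min(\nu_l,\nu_{N-1})+\Delta$. So (8) gives, for the extended system,
$$\sum_{w'}h_{w'}(g_{lw'})\le\nu_l-\min(\nu_l,\nu_{N-1}).$$
The right side is $0$ for $l<N$ and $O(q)$ for $l=N$. This is (ii).

Finally, by (9) and (10), the sum of all the weights of the extended system is at most $-\kappa q+O(1+\delta q)$. This is at most $-\kappa q/2$ when $\delta$ is small and $q$ is large. So (i) holds too, and $q$ is critical. ///

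*Proof of Theorem 1 and the Corollary.* Put $u=ab+1$ and $v=ac+1$, so that $a<v<u<a^2$. Then $q=\log u$ lies between $\log a$ and $2\log a$, and $\log\gcd(u-1,v-1)\ge\log a>q/2$.

If $u$ and $v$ were multiplicatively dependent, then $u=t^i$ and $v=t^j$ for an integer $t$ and coprime $i>j\ge1$. We would have $a\le\gcd(u-1,v-1)=t-1$, and so $u\ge t^2>a^2$, which is false.

Hence Theorem 2 applies with $K=\mathbf Q$, $\epsilon=1/2$ and the places $S\cup\{\infty\}$. Each interval for $q$ allows at most three scales for $a$. This proves the first assertion of Theorem 1. The second follows because the $a_i$ have distinct scales.

If $a$ has scale at most $n$, where $n\ge2$, then $\log\log a<n$. So a triple violating the inequality of the Corollary involves only primes up to $\theta n\log n$. There are $(\theta+o(1))n$ such primes, and Theorem 1 applies. ///

**Remark 1.** By Brun's sieve there is an absolute constant $r$ such that $(2a+1)(a+1)$ has at most $r$ prime factors for infinitely many $a$. Take $\lfloor s/r\rfloor$ such values of $a$ in distinct scales, with $b=2$ and $c=1$. They involve at most $s$ primes. So the bound $Cs$ in Theorem 1 has the right order, and so has the bound in Theorem 2 for $\epsilon\le1/2$.

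**Remark 2.** Some spacing condition is necessary in the last assertion of Theorem 1. Indeed, there are $\gg X^3$ triples with $a\le X$, and together they involve fewer than $X^2$ primes.
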